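\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,hmargin={2.5cm,2.0cm},height=23.5cm]{geometry}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\e{\mathbf e}
\def\1{\mathbf 1}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\centerline{\textbf{Non-symmetric L\'evy-type operators in random media:}}
\centerline{\textbf{failure of homogenization}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

We consider on the real line the operator
$$
(\A_\eps u)(x)=\mathrm{p.v.}\int_{\R}\mu(x/\eps,y/\eps)\frac{u(x)-u(y)}{|x-y|^{1+\alpha}}\,dy,\qquad 1<\alpha<2,
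$$
where $\mu$ is a stationary random field with $0<\mu_-\le\mu\le\mu_+<\infty$. Symmetry of $\mu$ is not assumed.
Weak disorder heuristics suggest that short range randomness averages out if $\alpha<3/2$.
For every $\alpha\in(1,2)$ we construct a coefficient with finite range of dependence and a function $f\in C_0^\infty(\R)$ such that
$$
\PP\bigl\{\|(\A_\eps+I)^{-1}f-u^0\|_{L_2(-R,R)}\ge c_*\bigr\}\ge c_*>0
$$
for a fixed $R$, all small $\eps$ and all non-random $u^0$. Thus homogenization fails along every subsequence.
It also fails in moving coordinates, and the medium seen from the particle has no invariant density.

\section*{Introduction}

This paper deals with stochastic homogenization of L\'evy-type operators with a non-symmetric kernel.
We show that, for every order $1<\alpha<2$, uniform ellipticity and finite range of dependence do not guarantee that an effective operator exists.

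\subsection{Problem setup. Main results}
Let
\begin{equation}\label{Aeps}
(\A_\eps u)(x)=\mathrm{p.v.}\int_{\R}\mu(x/\eps,y/\eps)\frac{u(x)-u(y)}{|x-y|^{1+\alpha}}\,dy,\qquad x\in\R,
\end{equation}
where the random coefficient satisfies the following conditions:
\begin{gather}
\label{ell} 0<\mu_-\le\mu(x,y)\le\mu_+<\infty\ \text{ with non-random }\mu_\pm;\\
\label{stat} \text{the law of }\mu(\cdot+h,\cdot+h)\text{ is the same for all }h\in\R;\\
\label{frd} \{\mu(x,\cdot)\}_{x\in F_1}\text{ and }\{\mu(x,\cdot)\}_{x\in F_2}\text{ are independent if }\operatorname{dist}(F_1,F_2)\ge4.
\end{gather}
Every homogenization theorem for $\A_\eps$, with or without an error estimate, asserts in particular that the solutions become non-random as $\eps\to0$. We ask whether \eqref{ell}--\eqref{frd} imply at least this.

The answer, given in Theorem \ref{main}, is negative. For each $\alpha\in(1,2)$ there are a coefficient satisfying \eqref{ell}--\eqref{frd}, a function $f\in C_0^\infty(\R)$ and numbers $R,c_*,\eps_0>0$ such that
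\begin{equation}\label{result}
\PP\bigl\{\|(\A_\eps+I)^{-1}f-u^0\|_{L_2(-R,R)}\ge c_*\bigr\}\ge c_*,\qquad 0<\eps<\eps_0,
\end{equation}
for every non-random $u^0$. Since $u^0$ may depend on $\eps$, this excludes subsequential limits and $\eps$-dependent effective operators as well.
In Corollaries \ref{cor1} and \ref{cor2} we deduce that moving coordinates do not restore homogenization and that there is no invariant density.

In the example only the jumps shorter than $1/2$ have random rates. For $\alpha<1$, and for symmetric kernels of any order, randomness of this kind always disappears in the limit; see Section \ref{remarks}.

\subsection{Homogenization of L\'evy-type operators}
Kassmann, Piatnitski and Zhizhina \cite{KPZ} proved strong resolvent convergence for symmetric periodic and symmetric random coefficients, and for non-symmetric periodic coefficients with $\alpha<1$.
Degenerate symmetric random media were treated in \cite{CCKW1}.
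In the symmetric periodic case Piatnitski, Sloushch, Suslina and Zhizhina obtained operator estimates. For $1<\alpha<2$ the error is $O(\eps^{2-\alpha})$ by \cite{PSSZ1}, and correctors reduce it to $O(\eps)$ by \cite{PSSZ2}.
Non-symmetric periodic operators with $\alpha>1$ homogenize in moving coordinates \cite{CCKW2}; for convolution-type operators see \cite{PZ,PSSZ3}.

The non-symmetric periodic theory rests on the invariant density of the process on the torus. In random media such a density is available under structural assumptions, for instance for kernels that are even in the jump \cite{KKM} or for a divergence free drift \cite{CY}. Our result shows that some additional assumption is necessary.

\subsection{Random drift and the critical dimension}
A non-symmetric kernel creates a local drift. In a short range medium in $\R^d$ the average of this drift over a cube of size $\eps^{-1}$ fluctuates by $\eps^{d/2}$, which becomes $\eps^{1-\alpha+d/2}$ after rescaling.
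This count, known as the Harris criterion, predicts that disorder is irrelevant for $d>2\alpha-2$. On the line this means $\alpha<3/2$.
Fogedby \cite{Fo} derived the same threshold by a renormalization group computation for isotropic L\'evy flights in a weak random force field.
Hence for $\alpha>3/2$ a failure of homogenization is expected, by analogy with Sinai's walk \cite{Si}.
The main content of our theorem is the range $1<\alpha\le3/2$. It shows that the weak disorder threshold does not persist at large contrast $\mu_+/\mu_-$.

The closest analogue known to us concerns disordered pinning. There Toninelli \cite{To} proved that strong disorder shifts the critical point even when the Harris criterion predicts irrelevance.
Mean crossing times of a walk with long jumps in one direction satisfy a recursion of pinning type, and this suggested our example.
In the counterexamples of \cite{BZZ,Zi}, which concern other models, a multiscale structure is built into the medium and produces long range dependence. Here it is built into the non-random part of the kernel.

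\subsection{Method}
We start from a process that moves to the right and is held up at rare obstacles. We then add translation invariant jumps on a sequence of growing scales.

At each step we first add forward jumps, which bound the delay at a single obstacle. Next we add backward jumps of exponentially distributed length. These return the particle behind obstacles it has already passed, so that a cluster of obstacles acts as one much stronger obstacle.
As in the work of Kesten, Kozlov and Spitzer \cite{KKS}, the crossing time acquires a tail $s^{-\kappa}$. We can prescribe $\kappa$ by choosing the mean length of the backward jumps.
If $\kappa<1$, most of the time is spent at rare clusters, and these are the obstacles of the next step.

A step that multiplies the time scale by $s$ multiplies the length scale by about $s^\kappa$. Taking $\kappa$ on one side of $1/\alpha$ or the other, we keep time comparable to $(\text{length})^\alpha$, and this gives \eqref{ell}.
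The assumption $\alpha>1$ is needed in order to have $1/\alpha<\kappa<1$.

The use of a random potential and of the exponent $\kappa$ comes from \cite{So,KKS}, and Lemma \ref{lemU} is the classical Cram\'er--Lundberg argument. All estimates that we need are proved below.

\subsection{Plan of the paper}
Section 1 introduces order preserving processes and the induction hypothesis. Forward jumps are studied in Section 2 and backward jumps in Section 3. In Section 4 we carry out the induction and define $\mu$. Section 5 contains the main theorem and its corollaries.

\subsection{Notation}
We fix $\alpha\in(1,2)$ and put
$$
\kappa_1=\frac1{2\alpha},\quad \kappa_2=\frac{1+\alpha}{2\alpha},\quad c_0=\frac{1-\kappa_2}2,\quad \gamma=\frac{\alpha-1}{1000},\quad K=1+\frac{30}\gamma .
$$
Then $1/4<\kappa_1<1/\alpha<\kappa_2<1$ and $13\gamma\le c_0\le1/8$.
The construction involves a parameter $L$, and \emph{all statements are made for $L\ge L_0(\alpha)$}. We set $\delta=L^{-30}$.
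Positive constants $c,C$ depend only on $\alpha$; in particular, they depend neither on $L$ nor on the step of the induction. We write $A\asymp B$ if $cB\le A\le CB$.

The symbols $\PP,\EE$ refer to the medium, and $P,E$ refer to a process in a fixed medium. By $\e_\sigma$ we denote an exponential time of rate $\sigma$ independent of the process.

\section{Order preserving processes and their crossing times}

\subsection{The medium and the processes}
Let $\Pi$ be a Poisson point process on $\R$ of intensity $L^{-1/2}$, and let
$$
b(x)=\min\bigl\{1,(\operatorname{dist}(x,\Pi)-1)_+\bigr\}.
$$
The field $b$ is stationary and $1$-Lipschitz, and $b(x)$ is determined by $\Pi\cap(x-2,x+2)$. Hence its restrictions to sets at mutual distances at least $4$ are independent.

To a finite measure $\nu$ on $\R$ we assign a Markov process $X$, called \emph{the process with measure} $\nu$.
Let $Z^0$ be the symmetric pure jump L\'evy process with L\'evy measure $\delta|z|^{-1-\alpha}\1_{\{|z|\le4\}}dz$. Let $Z$ be the sum of $Z^0$ and an independent compound Poisson process with L\'evy measure $\nu$.
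The process $X$ follows the increments of $Z$. In addition, at the times of an independent Poisson process of rate one it jumps from $x$ to $x+\theta b(x)$, where the marks $\theta$ are independent and uniform on $[0,1/2]$.

The maps $x\mapsto x+\theta b(x)$ are increasing. So the flow $\Phi_{s,t}$, which sends the position at time $s$ to the position at time $t$, preserves order.
The process started at $x$ and reflected from below at $a\le x$, or from above at $a\ge x$, is defined respectively by
$$
\max\Bigl\{\Phi_{0,t}(x),\sup_{s\le t}\Phi_{s,t}(a)\Bigr\},\qquad \min\Bigl\{\Phi_{0,t}(x),\inf_{s\le t}\Phi_{s,t}(a)\Bigr\}.
$$
This is the Skorokhod reflection, and the reflected processes are strong Markov.
We refer to the following consequences of the formulas as \emph{monotonicity}.
All three processes are non-decreasing in $x$ and $a$, and they do not decrease when positive jumps are added to $Z$.
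The free process lies between the two reflected ones, and it coincides with each of them until it reaches the reflecting level.

\subsection{Crossing times}
Let $J=[a,a']$. Denote by $\tau^+(J)$ the time at which the process started at $a$ and reflected from below at $a$ enters $[a',\infty)$.
Denote by $\tau^-(J)$ the time at which the process started at $a'$ and reflected from above at $a'$ enters $(-\infty,a]$.
Put $T_X^\pm(J)=E\tau^\pm(J)$. These random variables depend only on $b|_J$, and their laws depend only on $|J|$.

\begin{lemma}\label{lemT}
The quantities $T^\pm=T_X^\pm$ are finite and have the following properties.

{\rm(i)} If $J'\subset J$, then $T^\pm(J')\le T^\pm(J)$.

{\rm(ii)} $P\{\tau^\pm(J)\le\e_\sigma\}\le(1+\sigma T^\pm(J))^{-1}$.

{\rm(iii)} If the measures of $X$ and $X'$ differ by at most $\sigma$ in total variation, then
$$|1/T^\pm_X(J)-1/T^\pm_{X'}(J)|\le\sigma.$$

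{\rm(iv)} The free process started in $[x,\infty)$ enters $[x+r,\infty)$ before $(-\infty,x-r]$ and before the time $\e_\sigma$ with probability at least
$$
\exp\bigl(-\sigma T^+([x-r,x+r])\bigr)-\bigl(1+\sigma T^-([x-r,x])\bigr)^{-1}.
$$
\end{lemma}

\begin{proof}
With positive probability only $Z^0$ acts during a unit of time, and its increment exceeds $|J|$ in the required direction. Hence $T^\pm(J)<\infty$. Monotonicity gives (i).

Write $\tau=\tau^\pm(J)$, $T=E\tau$ and $A=E\min\{\tau,\e_\sigma\}$, so that $P\{\tau>\e_\sigma\}=\sigma A$.
By monotonicity the mean remaining time from any point of $J$ is at most $T$. Thus $A\le T\le A+\sigma AT$, that is,
\begin{equation}\label{AT}
1/A-\sigma\le1/T\le1/A.
\end{equation}
This gives (ii). In (iii) the processes can be coupled so that they agree until a time $\e_\sigma$ independent of their common noise. Then \eqref{AT} holds for both of them with the same $A$.

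It suffices to prove (iv) for the initial point $x$. As long as the free process stays above $x-r$, it dominates the process started and reflected at $x-r$.
By Jensen's inequality the latter enters $[x+r,\infty)$ before $\e_\sigma$ with probability at least $\exp(-\sigma T^+([x-r,x+r]))$.
The probability that the free process enters $(-\infty,x-r]$ before $\e_\sigma$ is bounded by means of (ii).
\end{proof}

\subsection{Admissible triples}
Let $X$ be the process with measure $\nu$, and let $r\ge4$ and $\lambda>0$. Put
$$
m=\EE\min\{1,\lambda T_X^+([0,2r])\},\qquad \Theta=\lambda(r/m)^\alpha .
$$
We call the triple $(X,r,\lambda)$ \emph{admissible} if $\nu$ is supported in $[-r,r]$ and
\begin{gather}
\label{A1} L^{-3}\le m\le L^{-1/5},\qquad \PP\{\lambda T_X^+([0,2r])\ge1\}\ge c_0m,\\
\label{A2} \PP\{\lambda T_X^-([0,r])<L^{10}\}\le L^{-20},\\
\label{A3} L^{-2}\le\Theta\le L^2 .
\end{gather}
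Condition \eqref{A1} says that a fixed share of the delay comes from rare obstacles with holding time at least $1/\lambda$. Condition \eqref{A2} says that the process hardly moves to the left. The spacing of the obstacles is of order $r/m$, and \eqref{A3} relates it to the holding time. Note that
\begin{equation}\label{lr}
L^{-8}\le\lambda r^\alpha=\Theta m^\alpha\le L^2 .
\end{equation}

\begin{lemma}\label{base}
Let $X_0$ be the process with measure $\nu=0$. Then $(X_0,4,L^{-1})$ is admissible.
\end{lemma}

\begin{proof}
By Doob's inequality, $P\{\sup_{s\le t}|Z^0_s|\ge1\}\le C\delta t$. All other jumps are positive. Therefore $T^-([0,4])\ge c/\delta$ in every medium, which gives \eqref{A2}.

If $\Pi$ meets $[1,7]$, then $b=0$ on a subinterval of $[0,8]$ of length $2$. The same inequality then gives $T^+([0,8])\ge c/\delta\ge L$. This event has probability at least $5L^{-1/2}$.

If $\Pi$ misses $(-2,10)$, then $b=1$ on $[0,8]$. The interval is then crossed in any unit of time that contains $40$ marks $\theta\ge1/4$ and during which $Z^0$ moves by less than $1$. Hence $T^+([0,8])\le C$ in this case.

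It follows that $5L^{-1/2}\le m\le13L^{-1/2}$, and \eqref{A1}, \eqref{A3} hold.
\end{proof}

\section{Forward jumps. The potential}

In Sections 2 and 3 we fix an admissible triple $(X,r,\lambda)$, the measure $\nu$ of $X$, and a number $\kappa\in\{\kappa_1,\kappa_2\}$.

\subsection{The cost of a crossing}
Let $Y$ be the process with measure
$$
\nu_Y=\nu+\lambda r^{-1}\1_{[2r,3r]}(z)\,dz .
$$
Its jumps lie in $[-r,3r]$. For $x<y$ let $e^{-G(x,y)}$ be the probability that the free process $Y$, started at $x$, enters $[y,\infty)$ before $(-\infty,x-r]$ and before the time $\e_\lambda$. The cost $G(x,y)$ depends only on $b|_{[x-r,y]}$. Put
$$
D(x)=\min\{1,\lambda T_X^+([x-r,x+r])\},\qquad \phi(x)=\bigl(1+\lambda T_X^-([x-r,x])\bigr)^{-1}.
$$
Then $\EE D(x)=m$ and $\PP\{\phi(x)>L^{-10}\}\le L^{-20}$.
By monotonicity and Lemma \ref{lemT}(ii), $\phi(x)$ bounds the probability that $Y$, started at $x$, enters $(-\infty,x-r]$ before $\e_\lambda$. This remains true if $Y$ is reflected from above at $x$.

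\begin{lemma}\label{lemG}
{\rm(i)} $G(x,y)\le G(x,x')+G(x',y)$ for $x<x'<y$.

{\rm(ii)} If $\phi(x)\le1/10$, then $G(x,x+r)\le D(x)+6\phi(x)$.

{\rm(iii)} If $\lambda T_X^+(J)\ge1$ for some $J\subset[x,y]$, then $G(x,y)\ge\ln(3/2)$.
\end{lemma}

\begin{proof}
Statement (i) follows from the strong Markov property and monotonicity.

One added jump is enough to cross $[x-r,x+r]$, so $\lambda T_Y^+([x-r,x+r])\le D(x)$. Lemma \ref{lemT}(iv) gives
$$e^{-G(x,x+r)}\ge e^{-D(x)}-\phi(x)\ge e^{-D(x)}(1-3\phi(x)),$$
and (ii) follows.

In (iii), parts (i) and (iii) of Lemma \ref{lemT} give $\lambda T_Y^+([x,y])\ge1/2$. Then $e^{-G(x,y)}\le2/3$ by monotonicity and part (ii) of that lemma.
\end{proof}

\begin{lemma}\label{lemS}
Let $\Lambda\subset r\Z$ satisfy $|\Lambda|m\le2L^{-2\gamma}$, and let $G_\Lambda=\sum_{x\in\Lambda}G(x,x+r)$. Then
$$
\PP\{G_\Lambda>K\}\le L^{-16},\qquad \EE\min\{G_\Lambda,K\}\le2|\Lambda|m .
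$$
\end{lemma}

\begin{proof}
By \eqref{A1} we have $|\Lambda|\le L^3$. Outside an event of probability $|\Lambda|L^{-20}$, Lemma \ref{lemG}(ii) gives
$$G_\Lambda\le\sum_{x\in\Lambda}D(x)+6|\Lambda|L^{-10}.$$
Since $m\ge L^{-3}$, this proves the second estimate.

Split $\Lambda$ into three classes according to $x/r$ modulo $3$. Within a class the variables $D(x)\in[0,1]$ are independent, and $\EE L^{2\gamma D(x)}\le1+mL^{2\gamma}$.
By Chebyshev's inequality the sum over a class exceeds $10/\gamma=(K-1)/3$ with probability at most $e^2L^{-20}$. The first estimate follows.
\end{proof}

\subsection{The potential}
Put
$$
N=\lceil L^{-2\gamma}/m\rceil,\qquad h=(N+3)r,\qquad x_i=ih\quad(i\in\Z),
$$
$$
G_i=G(x_i,x_i+Nr),\qquad G_i'=G(x_i+Nr,x_{i+1}),\qquad g_i=\min\{G_i,K\}.
$$
The variables $g_i$ are independent and identically distributed. By Lemmas \ref{lemG}(i) and \ref{lemS} we have $\EE g_0\le2Nm$.
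The interval $[0,Nr]$ contains $\lfloor N/3\rfloor$ intervals of length $2r$ at mutual distances at least $r$. So \eqref{A1} and Lemma \ref{lemG}(iii) give $\PP\{g_0\ge\ln(3/2)\}\ge cNm$.

Define $\beta>0$ by the equation
\begin{equation}\label{beta}
\EE e^{\kappa(g_0-\beta)}=1 .
\end{equation}
Since $0\le g_0\le K$, the above bounds show that
\begin{equation}\label{mom}
\beta\asymp\EE g_0\asymp\EE g_0^2\asymp Nm\asymp L^{-2\gamma}.
\end{equation}
We set
$$
\ell=h/\beta,\qquad n=\lceil L^\gamma/\beta\rceil,\qquad n_1=\lceil L^{\gamma/2}/\beta\rceil,\qquad r'=nh .
$$
Then
\begin{equation}\label{sizes}
\ell\asymp r/m,\qquad n\asymp L^{3\gamma},\qquad n\beta^2\asymp L^{-\gamma},\qquad L^\gamma\ell\le r'\le2L^\gamma\ell .
\end{equation}
The \emph{potential} is the random walk $U_i=\sum_{0\le j<i}(g_j-\beta)$, $i\ge0$.

\begin{lemma}\label{lemU}
The following estimates hold{\rm:}
\begin{align}
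\label{U1}&\PP\{U_i-U_j\ge H\}\le e^{-\kappa H},\qquad 0\le j\le i,\quad H\in\R;\\
\label{U2}&\PP\bigl\{\max_{1\le i\le2n}(U_i-U_1)\ge H\bigr\}\ge ce^{-\kappa H},\qquad 0<H\le4\ln L;\\
\label{U3}&\PP\{U_{n_1}\le-30\ln L\}\ge3/4 .
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{U1} follows from \eqref{beta} and Chebyshev's inequality.

From \eqref{beta}, \eqref{mom} and the inequality $e^t\ge1+t+t^2/2$ for $t\ge0$, we get $\EE g_0\le(1-c)\beta$. Thus $U_{n_1}$ has mean at most $-cL^{\gamma/2}$ and variance at most $CL^{\gamma/2}$. This implies \eqref{U3}.

Now multiply the law of each $g_j$ by the density $e^{\kappa(g_j-\beta)}$. Since $te^t\ge e^t-1+t^2/2$ for $t\ge0$, the new mean of $g_j$ is at least $(1+c)\beta$. The new variance is at most $C\beta$.
Hence under the new law the walk $U_i-U_1$ reaches $[H,\infty)$ by the time $2n$ with probability at least $1/2$. When it first does so, its value is at most $H+K$.
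Returning to the original law, we obtain \eqref{U2} with $c=\frac12e^{-K}$.
\end{proof}

Let $\mathcal R$ be the event that
$$
\max_{0\le i<2n}G_i\le K,\qquad \sum_{0\le i<2n}G_i'\le K,\qquad \max_{0\le i\le2n}\phi(x_i)\le L^{-10}.
$$
Since $6nm\le L^{-2\gamma}$, Lemmas \ref{lemG}(i) and \ref{lemS} apply to each $G_i$ and to the sum of the $G_i'$. Therefore
\begin{equation}\label{PR}
\PP(\mathcal R)\ge1-L^{-15}.
\end{equation}

\section{Backward jumps. Estimates of the crossing times}

\subsection{One step of the process}
Let $W$ be the process with measure
$$
\nu_W=\nu_Y+\lambda\ell^{-1}e^{z/\ell}\1_{\{z<0\}}\,dz .
$$
We call the new jumps \emph{backward jumps}. The time of the first one plays the role of $\e_\lambda$. Its length $\zeta$ satisfies $P\{\zeta\ge jh\}=e^{-j\beta}$ for $j\ge0$.

Start the free process $W$ at $x_i$. Stop it when it enters $[x_{i+1},\infty)$, enters $(-\infty,x_i-r]$, or makes a backward jump. We call this the \emph{step from} $x_i$. Its mean duration is at most $1/\lambda$. The first outcome has probability
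$$
p_i=e^{-G(x_i,x_{i+1})}\ge e^{-G_i-G_i'} .
$$
The complementary event is independent of $\zeta$, and on it the final position is at least $x_i-2r-\zeta$.

For a bounded monotone function $v$ on $\R$ put
$$
t_j=|v(x_{j+1})-v(x_j)|,\qquad S_i=\sum_{j<i}e^{-(i-j)\beta}t_j,\qquad\text{so that}\quad S_{i+1}=e^{-\beta}(S_i+t_i).
$$
For $j<i$ we have $P\{x_i-2r-\zeta<x_{j+1}\}\le e^{-(i-j-2)\beta}$ and $P\{x_i-\zeta\le x_j\}=e^{-(i-j)\beta}$. Hence
\begin{equation}\label{S}
E|v(x_i-2r-\zeta)-v(x_i)|\le e^{2\beta}S_i,\qquad E|v(x_i-\zeta)-v(x_i)|\ge S_i .
\end{equation}
Finally, let
$$
a_i=e^{-\beta}\Bigl(1+e^{2\beta}\,\frac{1-p_i}{p_i}\Bigr).
$$
Bernoulli's inequality gives $\ln a_i\le e^{2\beta}(G_i+G_i')-\beta$. Since $n\beta^2\le1$, on the event $\mathcal R$ we have
\begin{equation}\label{prod}
a_ja_{j+1}\cdots a_{i-1}\le C\exp\bigl(e^{2\beta}(U_i-U_j)\bigr),\qquad 0\le j\le i\le2n .
\end{equation}

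\subsection{Crossings to the right}

\begin{proposition}\label{right}
For $1/2\le s\le2L^2$ we have
$$
cs^{-\kappa}\le\PP\{\lambda T_W^+([0,2r'])\ge s\}\le CL^{12\gamma}s^{-\kappa}.
$$
\end{proposition}

\begin{proof}
Let $v(x)$ be the mean time at which $W$, started at $x\ge0$ and reflected from below at $0$, enters $[x_{2n},\infty)$. Put $v(x)=v(0)$ for $x<0$.
The function $v$ is non-increasing, $S_0=0$, and
$$T:=T_W^+([0,2r'])=\sum_{0\le i<2n}t_i .$$

\emph{Upper bound.} Let $0\le i<2n$. The reflected process dominates the free one, so the step from $x_i$ gives
$$
v(x_i)\le\lambda^{-1}+p_iv(x_{i+1})+(1-p_i)Ev(x_i-2r-\zeta).
$$
By \eqref{S} this implies $p_it_i\le\lambda^{-1}+(1-p_i)e^{2\beta}S_i$. On $\mathcal R$ we have $p_i\ge e^{-2K}$, and therefore
$$S_{i+1}\le a_iS_i+C\lambda^{-1}.$$
Iterating, and using \eqref{prod} and $t_i\le e^\beta S_{i+1}$, we find that on $\mathcal R$
$$
\lambda T\le Cn^2\exp(e^{2\beta}H^*),\qquad H^*=\max_{0\le j\le i\le2n}(U_i-U_j)\ge0 .
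$$
Since $\beta\ln L$ is small, the inequality $\lambda T\ge s$ on $\mathcal R$ forces $H^*\ge\ln(s/(Cn^2))-1$. By \eqref{U1} and \eqref{PR},
$$
\PP\{\lambda T\ge s\}\le Cn^2(n^2/s)^\kappa+L^{-15}\le CL^{12\gamma}s^{-\kappa}.
$$

\emph{Lower bound.} Let $1\le i<2n$. Start the reflected process at $x_i$, and stop it when it enters $[x_i+Nr,\infty)$ or makes a backward jump. Let $q_i$ be the probability of the first outcome.
The reflection does not act before the process enters $(-\infty,x_i-r]$, so
$$q_i\le e^{-G_i}+\phi(x_i)\le e^{-g_i}+\phi(x_i).$$
The mean duration is $(1-q_i)/\lambda$. The final position is at most $x_{i+1}$ in the first case, and at most $\max\{0,x_{i+1}-\zeta\}$ in the second. Therefore
$$
v(x_i)\ge(1-q_i)\lambda^{-1}+q_iv(x_{i+1})+(1-q_i)Ev(x_{i+1}-\zeta).
$$
Put $\widehat S_i=\lambda^{-1}+S_i$. By \eqref{S} the last inequality gives $t_i\ge(1-q_i)\widehat S_{i+1}$. Also $e^\beta\widehat S_{i+1}\ge\widehat S_i+t_i$. Hence
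$$
(q_i+e^\beta-1)\widehat S_{i+1}\ge\widehat S_i .
$$
On $\mathcal R$ we have $\phi(x_i)\le\beta^2$. Using $e^{g_i}\le1+Cg_i$, we get
$$
q_i+e^\beta-1\le e^{-g_i}\bigl(1+e^{g_i}(\beta+2\beta^2)\bigr)\le\exp\bigl(-g_i+\beta+C\beta g_i+C\beta^2\bigr).
$$
Since $\lambda\widehat S_1\ge1$ and $S_i\le T$, it follows that on $\mathcal R$
$$
\ln(1+\lambda T)\ge(1-C\beta)(U_i-U_1)-Cn\beta^2,\qquad1\le i\le2n .
$$
Thus $\lambda T\ge s$ on $\mathcal R$ as soon as $\max_i(U_i-U_1)\ge1+\ln(1+s)$. It remains to apply \eqref{U2} and \eqref{PR}.
\end{proof}

\subsection{Crossings to the left}

\begin{proposition}\label{left}
We have $\PP\{\lambda T_W^-([0,r'])<L^{20}\}\le L^{-20}$.
\end{proposition}

\begin{proof}
Let $J=[-r,x_{n_1}]$. Now let $v(x)$ be the mean time at which $W$, started at $x\le x_{n_1}$ and reflected from above at $x_{n_1}$, enters $(-\infty,-r]$. Put $v(x)=v(x_{n_1})$ for $x>x_{n_1}$.
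This function is non-decreasing, and $S_0\le v(0)\le T_W^-(J)$.

For $0\le i<n_1$ neither reflection nor absorption occurs before the end of the step from $x_i$. Hence
$$
v(x_i)\ge p_iv(x_{i+1})+(1-p_i)Ev(x_i-2r-\zeta).
$$
By \eqref{S} we get $p_it_i\le(1-p_i)e^{2\beta}S_i$, that is, $S_{i+1}\le a_iS_i$.

Next start the reflected process at $x_{n_1}$, and stop it when it enters $(-\infty,x_{n_1}-r]$ or makes a backward jump. The mean duration is at least $(1-\phi(x_{n_1}))/\lambda$. So on $\mathcal R$
$$
v(x_{n_1})\ge(2\lambda)^{-1}+Ev(x_{n_1}-2r-\zeta).
$$
Together with \eqref{S} and \eqref{prod} this yields
$$
(2\lambda)^{-1}\le e^{2\beta}S_{n_1}\le C\exp(e^{2\beta}U_{n_1})\,T_W^-(J)\quad\text{on }\mathcal R .
$$
By \eqref{U3} and \eqref{PR} we conclude that $\PP\{\lambda T_W^-(J)\ge L^{20}\}\ge1/2$.

The interval $[0,r']$ contains at least $L^{\gamma/2}/3$ translates of $J$ at mutual distances at least $4$. Their crossing times are independent. By Lemma \ref{lemT}(i) the probability in the statement does not exceed $2^{-L^{\gamma/2}/3}\le L^{-20}$.
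\end{proof}

\section{Construction of the coefficient}

\subsection{The induction step}
Let $(X,r,\lambda)$ be admissible. We choose
$$
\kappa=\kappa_1\ \text{ if }\Theta\ge1,\qquad\kappa=\kappa_2\ \text{ if }\Theta<1,
$$
and take $\ell$ and $r'$ from Section 2. Let $X'$ be the process with measure
\begin{equation}\label{nu'}
\nu'=\nu+\Bigl(\frac\lambda r\1_{[2r,3r]}(z)+\frac\lambda\ell e^{z/\ell}\1_{[-r',0)}(z)+\frac{\delta}{|z|^{1+\alpha}}\1_{\{r<|z|\le r'\}}\Bigr)dz .
\end{equation}

\begin{proposition}\label{step}
There is $\lambda'\in[L^{-2}\lambda,L^{-1}\lambda]$ such that $(X',r',\lambda')$ is admissible. Moreover,
\begin{equation}\label{inter}
\EE\min\{1,s^{-1}\lambda T_{X'}^+([0,2r'])\}\le CL^{12\gamma}s^{-1/4},\qquad1\le s\le L^2 .
\end{equation}
\end{proposition}

\begin{proof}
The measure $\nu'$ is supported in $[-r',r']$. By \eqref{lr} and \eqref{sizes} it differs from $\nu_W$ in total variation by at most
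$$\lambda e^{-r'/\ell}+2\delta r^{-\alpha}\le L^{-20}\lambda.$$
Write $T'=T_{X'}^+([0,2r'])$. By Lemma \ref{lemT}(iii), for $1\le s\le L^2$,
$$
\{\lambda T_W^+([0,2r'])\ge2s\}\subset\{\lambda T'\ge s\}\subset\{\lambda T_W^+([0,2r'])\ge s/2\}.
$$
Consider the function $M(s)=\EE\min\{s,\lambda T'\}=\int_0^s\PP\{\lambda T'\ge t\}\,dt$. Proposition \ref{right} gives
\begin{equation}\label{M}
cs^{1-\kappa}\le M(s)\le CL^{12\gamma}s^{1-\kappa},\qquad1\le s\le L^2 .
\end{equation}
This proves \eqref{inter}. It also shows that
$$
\int_L^{L^2}\frac{s\,\PP\{\lambda T'\ge s\}}{M(s)}\,\frac{ds}s=\ln\frac{M(L^2)}{M(L)}\ge(1-\kappa-13\gamma)\ln L\ge c_0\ln L .
$$
Hence there is $s\in[L,L^2]$ with $s\,\PP\{\lambda T'\ge s\}\ge c_0M(s)$. We put $\lambda'=\lambda/s$.

For the new triple we have $m'=M(s)/s$, so \eqref{A1} follows from \eqref{M} and the choice of $s$.
By Proposition \ref{left} and Lemma \ref{lemT}(iii), $\lambda'T_{X'}^-([0,r'])\ge L^{18}/2$ with probability at least $1-L^{-20}$. This gives \eqref{A2}.

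Finally, $\Theta'/\Theta=s^{-1}(r'm/r)^\alpha(m')^{-\alpha}$, and $r'm/r\asymp L^\gamma$ by \eqref{sizes}. So \eqref{M} yields
$$
L^{-24\gamma}s^{\alpha\kappa-1}\le\Theta'/\Theta\le L^{3\gamma}s^{\alpha\kappa-1}.
$$
If $\Theta\ge1$, then $\alpha\kappa-1=-1/2$ and $\Theta'/\Theta\in[L^{-2},1]$. If $\Theta<1$, then $\alpha\kappa-1=500\gamma$ and $\Theta'/\Theta\in[1,L^2]$. In both cases \eqref{A3} holds for $\Theta'$.
\end{proof}

\subsection{The operator $\A$}
Starting from Lemma \ref{base} and iterating Proposition \ref{step}, we obtain admissible triples $(X_k,r_k,\lambda_k)$ and lengths $\ell_k$, $k\ge0$. The numbers $r_k,\lambda_k,\ell_k$ depend only on the law of the medium, so they are non-random. Put
$$
w_k(z)=\frac{\lambda_k}{r_k}\1_{[2r_k,3r_k]}(z)+\frac{\lambda_k}{\ell_k}e^{z/\ell_k}\1_{[-r_{k+1},0)}(z),
$$
\begin{equation}\label{mu}
\mu(x,x+z)=\delta+|z|^{1+\alpha}\Bigl(\sum_{k\ge0}w_k(z)+\frac2{b(x)}\1_{(0,\,b(x)/2)}(z)\Bigr).
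\end{equation}
The last term is understood as zero if $b(x)=0$.

\begin{lemma}\label{lemmu}
The coefficient \eqref{mu} satisfies \eqref{ell}--\eqref{frd} with $\mu_-=L^{-30}$ and $\mu_+=CL^2$. For $|x-y|\ge1/2$ it is a non-random function of $y-x$.
\end{lemma}

\begin{proof}
Only the upper bound needs an argument. The random term contributes at most $1$.
The intervals $[2r_k,3r_k]$ are disjoint, so by \eqref{lr} the forward jumps contribute at most $27L^2$.
By \eqref{A1}, \eqref{A3} and \eqref{sizes} we have $\lambda_k\ell_k^\alpha\le CL^2$ and $\ell_{k+1}\ge2\ell_k$. Hence the backward jumps contribute at most
\[
CL^2\sum_{k\ge0}(|z|/\ell_k)^{1+\alpha}e^{-|z|/\ell_k}\le CL^2.\qedhere
\]
\end{proof}

Let $X_\infty$ be the process with the finite measure $\bigl(\delta|z|^{-1-\alpha}\1_{\{|z|>4\}}+\sum_kw_k(z)\bigr)dz$, and let $-\A$ be its generator.
It is a bounded perturbation of a multiple of $-(-\Delta)^{\alpha/2}$. On smooth bounded functions with bounded derivatives, $\A$ is given by \eqref{Aeps} with $\eps=1$ and with the coefficient \eqref{mu}.
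Similarly, $-\A_\eps$ is the generator of $\eps X_\infty(\eps^{-\alpha}t)$. Resolvents and semigroups act on bounded Borel functions through their Markov kernels, and
\begin{equation}\label{scal}
\bigl((\A_\eps+I)^{-1}f\bigr)(\eps x)=\sigma\bigl((\A+\sigma I)^{-1}f(\eps\,\cdot)\bigr)(x),\qquad\sigma=\eps^\alpha .
\end{equation}
By stationarity, the law of the increment of the process, averaged over the medium, does not depend on the initial point. Therefore
\begin{equation}\label{mass}
\EE\int_\R(\A_\eps+I)^{-1}f\,dx=\int_\R f\,dx,\qquad f\ge0 .
\end{equation}
In particular, $(\A_\eps+I)^{-1}f\in L_1(\R)\cap L_\infty(\R)$ almost surely if $f\in C_0^\infty(\R)$.

\section{Failure of homogenization}

\subsection{Concentration of mass}
We first show that on every scale some intervals collect far more mass than \eqref{mass} allows on average.

\begin{proposition}\label{conc}
Let $a=L^{-9}$, $R=L^6$ and $\eps^\alpha<L^{-2}$. Then
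$$
\PP\Bigl\{\int_{-R}^R(\A_\eps+I)^{-1}\1_{[0,a]}\,dx\ge10a\Bigr\}\ge L^{-18}.
$$
\end{proposition}

\begin{proof}
Put $\sigma=\eps^\alpha$, and choose $k\ge1$ with $L^{-1/10}\lambda_k\le\sigma<L^{-1/10}\lambda_{k-1}$. Write $r=r_k$, $T^\pm=T^\pm_{X_k}$ and $\bar\sigma=\max\{\sigma,\lambda_k\}$. Then
\begin{equation}\label{small}
\EE\min\{1,\bar\sigma T^+([0,2r])\}\le L^{-1/100}\sigma/\bar\sigma .
\end{equation}
For $\sigma\le\lambda_k$ this follows from \eqref{A1}. For $\sigma>\lambda_k$ it follows from \eqref{inter} with $s=\lambda_{k-1}/\sigma\in[L^{1/10},L^2]$.

Let $n_*=\lceil L^{1/200}\bar\sigma/\sigma\rceil\le L$. Consider the events
\begin{align*}
\mathcal E_1&=\{\lambda_kT^+([r,3r])\ge1\},\\
\mathcal E_2&=\Bigl\{\sum_{j=-n_*}^{-1}\bar\sigma T^+([(j-1)r,(j+1)r])\le1/100\Bigr\},\\
\mathcal E_3&=\{\lambda_kT^-([(j-1)r,jr])\ge L^{10}\ \text{ for }-n_*\le j\le0\}.
\end{align*}
By \eqref{A1}, $\PP(\mathcal E_1)\ge c_0L^{-3}$. The event $\mathcal E_2$ does not change if each summand is truncated at $1$, so \eqref{small} gives $\PP(\mathcal E_2)\ge1/2$.
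These two events are independent. Taking \eqref{A2} into account, we get $\PP(\mathcal E_1\cap\mathcal E_2\cap\mathcal E_3)\ge L^{-4}$.

Fix a medium in this intersection. Start the free process $X_k$ at $x\in[-n_*r,0]$, and let $\e=\e_{10\bar\sigma}$.
By Lemma \ref{lemT}(iv), applied at the points $jr$, the process fails to enter $[0,\infty)$ before $\e$ with probability at most $1/10+n_*L^{-10}$.
By Lemma \ref{lemT}(ii), it afterwards enters $(-\infty,-r]$ before $\e$ with probability at most $L^{-10}$.
It stays below the process started and reflected at $r$, so it enters $[3r,\infty)$ before $\e$ with probability at most $1/11$. Consequently,
$$
P\{-r<X_k(\e)<3r\}\ge3/4 .
$$

The process $X_\infty$ is obtained from $X_k$ by adding jumps of total rate at most
$$2\delta r^{-\alpha}+2\sum_{j\ge k}\lambda_j\le3\bar\sigma.$$
Keeping only the paths without these jumps, we obtain for $x\in[-n_*r,0]$
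$$
\sigma\bigl((\A+\sigma I)^{-1}\1_{(-r,3r)}\bigr)(x)\ge\sigma\int_0^\infty e^{-10\bar\sigma t}P\{-r<X_k(t)<3r\}\,dt\ge\frac{3\sigma}{40\bar\sigma}.
$$
By \eqref{scal}, with probability at least $L^{-4}$,
\begin{equation}\label{big}
\int_{-n_*\eps r}^0(\A_\eps+I)^{-1}\1_{(-\eps r,3\eps r)}\,dx\ge\frac3{40}L^{1/200}\eps r .
\end{equation}

Since $(\eps r)^\alpha=(\sigma/\lambda_k)\lambda_kr^\alpha$, it follows from \eqref{lr} that $a\le\eps r\le L^4$.
Cover $(-\eps r,3\eps r)$ by at most $5\eps r/a\le5L^{13}$ intervals of length $a$. Whenever \eqref{big} holds, one of them contributes at least $\frac3{200}L^{1/200}a\ge10a$.
Hence some fixed interval of the cover does so with probability at least $L^{-18}$.
By stationarity we may translate this interval to $[0,a]$. The translated domain of integration lies in $[-R,R]$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $1<\alpha<2$. There is a random coefficient $\mu$ that satisfies \eqref{ell}--\eqref{frd}, is non-random for $|x-y|\ge1/2$, and has the following property.
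For some $f\in C_0^\infty(\R)$ and some $R,c_*,\eps_0>0$, estimate \eqref{result} holds for all $0<\eps<\eps_0$ and all non-random $u^0\in L_2(-R,R)$.

In particular, there is no sequence $\eps_j\to0$ along which $(\A_{\eps_j}+I)^{-1}f$ converges in probability in $L_{2,\mathrm{loc}}(\R)$ to a non-random function.
\end{theorem}

\begin{proof}
Fix $L=L_0(\alpha)$ and take the coefficient \eqref{mu}; see Lemma \ref{lemmu}. Let $a$ and $R$ be as in Proposition \ref{conc}, and let $\eps_0=L^{-2/\alpha}$.
Choose $f\in C_0^\infty(\R)$ with $f\ge\1_{[0,a]}$ and $\int f\,dx=2a$. Put
$$\xi_\eps=\int_{-R}^R(\A_\eps+I)^{-1}f\,dx.$$
By \eqref{mass}, Markov's inequality and Proposition \ref{conc},
\begin{equation}\label{two}
\PP\{\xi_\eps\le4a\}\ge1/2,\qquad\PP\{\xi_\eps\ge10a\}\ge L^{-18}.
\end{equation}
So $\xi_\eps$ differs from the number $\int_{-R}^Ru^0\,dx$ by at least $3a$ with probability at least $L^{-18}$. The Cauchy--Schwarz inequality gives \eqref{result} with $c_*=\min\{3a(2R)^{-1/2},L^{-18}\}$.
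\end{proof}

In the next statement the functions $u_j^0$ are arbitrary, so they may include any non-random shift of coordinates.

\begin{corollary}\label{cor1}
For the same $\mu$ and $f$ there are no sequence $\eps_j\to0$ and non-random functions $u^0_j(t,\cdot)$ such that, for almost all $t>0$,
$$\|e^{-t\A_{\eps_j}}f-u_j^0(t,\cdot)\|_{L_2(\R)}\to0\quad\text{in probability.}$$
\end{corollary}

\begin{proof}
Otherwise the uniformly bounded variables $\eta_j(t)=\int_{-R}^Re^{-t\A_{\eps_j}}f\,dx$ satisfy $\EE|\eta_j(t)-\EE\eta_j(t)|\to0$ for almost all $t$.
Integrating against $e^{-t}dt$, we get $\EE|\xi_{\eps_j}-\EE\xi_{\eps_j}|\to0$. This contradicts \eqref{two}.
\end{proof}

\begin{corollary}\label{cor2}
The medium seen from the particle, $\Pi-X_\infty(t)$, has no invariant probability measure that is absolutely continuous with respect to $\PP$.
\end{corollary}

\begin{proof}
Suppose that $\rho\,d\PP$ is such a measure. The first part of the argument is standard; compare \cite{Ko}.
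The law of $X_\infty(t)$ dominates a measure with positive density on $\R$. Hence the event $\{\rho>0\}$ is translation invariant up to a null set, and so $\rho>0$ almost surely. For the same reason every event invariant under the process is trivial. Thus $\rho\,d\PP$ is ergodic.

Let $\rho_\sigma\,d\PP$ be the law of $\Pi-X_\infty(\e_\sigma)$ when $X_\infty(0)=0$ and $\Pi$ has law $\PP$.
The mean ergodic theorem in $L_1(\rho\,d\PP)$, applied to the dual semigroup and the function $1/\rho$, shows that $\rho_\sigma\to\rho$ in $L_1(\PP)$ as $\sigma\to0$.
By stationarity and \eqref{scal}, almost surely
$$
\int_\R(\A_\eps+I)^{-1}f\,dx=\int_\R f(y)\,\rho_\sigma(\Pi-y/\eps)\,dy,\qquad\sigma=\eps^\alpha .
$$
By the ergodic theorem for translations, the right-hand side tends to $\int f\,dy=2a$ in $L_1(\PP)$. This contradicts the second inequality in \eqref{two}.
\end{proof}

\subsection{Concluding remarks}\label{remarks}
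In the first two remarks $\mu$ is any coefficient that satisfies \eqref{ell} and is a non-random function of $y-x$ for $|x-y|\ge1$.
We denote by $\A^0_\eps$ the translation invariant operator obtained by replacing $\mu$ with $1$ for $|x-y|<1$. Put $u_\eps=(\A_\eps+I)^{-1}f$ and $u^0_\eps=(\A^0_\eps+I)^{-1}f$, where $f\in C_0^\infty(\R)$.

1. There is no example of this type for $\alpha<1$. Indeed, $\|(u_\eps^0)'\|_{L_\infty}\le\|f'\|_{L_\infty}$, so $(\A_\eps-\A^0_\eps)u^0_\eps=O(\eps^{1-\alpha})$ uniformly. The maximum principle gives $\|u_\eps-u^0_\eps\|_{L_\infty}=O(\eps^{1-\alpha})$. The case $\alpha=1$ is not considered here.

2. There is no symmetric example of this type for any $\alpha\in(0,2)$. On the pair $(u^0_\eps,v)$ the forms of $\A_\eps$ and $\A^0_\eps$ differ by $O(\eps^{1-\alpha/2})\|f'\|_{L_2}\|v\|_{H^{\alpha/2}}$. Hence $\|u_\eps-u^0_\eps\|_{L_2}=O(\eps^{1-\alpha/2})$, whatever the behaviour of $\mu$ as $|x-y|\to\infty$.

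3. The non-random part of the coefficient \eqref{mu} is tuned to the law of the medium, and it oscillates as $|x-y|\to\infty$. We do not know whether, for $\alpha\le3/2$, it can be replaced by two constants, one for each direction of the jumps.

4. In $\R^d$ the coefficient $\mu(x_1,y_1)$ defines an operator that acts on functions of $x_1$ as a constant multiple of $\A_\eps$. So the example extends to layered media in every dimension. Our method does not decide the case of media with finite range of dependence in all directions when $d\ge2$.

\end{document}
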